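\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\pv}{\mathrm{p.v.}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Ft}{\widetilde F}

\title{Exact solution for the gauge invariant quark Green's function\\
in two-dimensional QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The nonlinear equation of the straight-line gauge invariant quark Green's
function in large-$N_c$ two-dimensional QCD is solved, for every quark mass,
in terms of one explicit self-adjoint integral operator. The threshold masses
$M_n$ and their coefficients, so far defined by an infinite nonlinear system,
are given by its eigenvalues and eigenvectors. The same formula solves the
Bars--Green gap equation, with the chiral angle
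$\theta(k)=2\sum_n(-1)^{n+1}\arctan(k/M_n)$. This is proved to be the only
regular solution with $\cos\theta\geq0$. Sum rules, the asymptotic form of the
masses and the quark condensate are derived from it.
\end{abstract}

\section{Gauge invariant quark Green's function}

A quark two-point function becomes gauge invariant when its two fields are
joined by a path-ordered phase factor $U$. For a straight path it reads
\begin{equation}
S(x-x')=-\frac1{N_c}\,\langle\overline\psi(x')\,U(x',x)\,\psi(x)\rangle .
\end{equation}
In two dimensions and at large $N_c$, Sazdjian obtained a closed nonlinear
equation for $S$ \cite{s1,s2}. Writing $S(p)=\gamma.p\,F_1+F_0$, he found that
it is satisfied by
\begin{equation}\label{series}
F_1=-\frac{i\pi}{2\sigma}\sum_{n\ge1}\frac{b_n}{(M_n^2-p^2)^{3/2}},\qquad
F_0=\frac{i\pi}{2\sigma}\sum_{n\ge1}\frac{(-1)^nb_nM_n}{(M_n^2-p^2)^{3/2}},
\end{equation}
where $\sigma$ is the string tension, provided that the $M_n$ and $b_n$ obey an
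infinite system of nonlinear algebraic equations. That system was solved
numerically. He also showed that the equal-time problem is the gap equation of
Bars and Green \cite{bg}. The latter has likewise been treated numerically
\cite{li,gssw,jia}, and is described as having no analytic solution in general
\cite{jlz}. We know of no proof that a regular solution exists or is unique.

Analytic progress has concerned the \emph{linear} meson equation of 't~Hooft
\cite{th}. It includes exact relations in the static limit \cite{bu} and the
difference equation method of Fateev, Lukyanov and Zamolodchikov \cite{flz},
with its extensions \cite{ext,rec}. In this paper we solve the \emph{nonlinear}
equation explicitly and prove existence and uniqueness.

Several of our tools are borrowed. The use of a difference equation and of the
values of its solutions at special complex points comes from \cite{flz}.
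Kernels of the $1/\cosh$ type and their finite-rank identities were studied in
\cite{tw}, and their splitting by parity in \cite{hmo}. Such kernels appear as
inverses of difference operators in \cite{kmz}.

\section{Integrodifferential equation}

Our starting point is the equation of \cite{s1,s2}, with quark mass $m\ge0$:
\begin{multline}\label{ide}
(i\gamma.\partial-m)S(x)=i\delta^2(x)
-\sigma\gamma^{\mu}(g_{\mu\alpha}g_{\nu\beta}-g_{\mu\beta}g_{\nu\alpha})
x^{\nu}x^{\beta}\\
\times\Big[\int_0^1d\lambda\,\lambda^2S((1-\lambda)x)\gamma^{\alpha}S(\lambda x)
+\int_1^{\infty}d\xi\,S((1-\xi)x)\gamma^{\alpha}S(\xi x)\Big].
\end{multline}
For spacelike $x$ one sets $r=\sqrt{-x^2}$ and
$2\pi S=i\gamma.x\,\Ft_1(r)/r+\Ft_0(r)$; timelike $x$ is reached by analytic
continuation. The series (\ref{series}) correspond to
\begin{equation}\label{xseries}
\Ft_1=\frac{\pi}{2\sigma}\sum_n b_ne^{-M_nr},\qquad
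\Ft_0=\frac{\pi}{2\sigma}\sum_n(-1)^{n+1}b_ne^{-M_nr}.
\end{equation}
We extend $\Ft_0$ to an even function on $\R$ and $\Ft_1$ to an odd one. The
two components of Eq.~(\ref{ide}), which are Eqs.~(3.9) and (3.10) of
\cite{s2}, are then, for $r>0$,
\begin{equation}\label{radial}
(r\Ft_1)'+mr\Ft_0=\frac{\sigma}{2\pi}\int\kappa K_1\,dy,\qquad
r\Ft_0'+mr\Ft_1=\frac{\sigma}{2\pi}\int\kappa K_0\,dy,
\end{equation}
where
\[
K_1=\Ft_1(r-y)\Ft_1(y)-\Ft_0(r-y)\Ft_0(y),\qquad
K_0=\Ft_1(r-y)\Ft_0(y)-\Ft_0(r-y)\Ft_1(y).
\]
The weight $\kappa(y)$ is $0$ for $y<0$, $y^2$ for $0<y<r$ and $r^2$ for $y>r$.
Integrals without limits run over $\R$ and are principal values where needed.
The delta function in Eq.~(\ref{ide}) imposes $r\Ft_1\to1$ as $r\to0$.

We recall the passage to the gap equation \cite{s2}, in the direction we need.
Let $\Ft_0+\Ft_1$ be smooth and exponentially decreasing away from the origin,
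and let it differ from $\pv(1/y)$ by a square integrable function. Suppose that
\begin{equation}\label{ft}
\int dy\,e^{iky}\,(\Ft_0+\Ft_1)(y)=\pi e^{i\theta(k)}
\end{equation}
with $\theta$ real, smooth and odd. Then $\int K_1dy$ has Fourier transform
$-\pi^2$ as a function of $r$, so it vanishes for $r>0$. Under $y\to r-y$,
$K_1$ is even and $K_0$ is odd, while
\[
\kappa(y)+\kappa(r-y)=r^2-|y|(r-y)-y|r-y|,\qquad
\kappa(y)-\kappa(r-y)=r\,(|y|-|r-y|).
\]
The two integrals in Eqs.~(\ref{radial}) therefore equal
$-\int|y|(r-y)K_1dy$ and $r\int|y|K_0dy$, which are convolutions. In Fourier
space, multiplication by $|y|$ becomes $L/\pi$, with
\[
Lu(k)=\int\frac{u(k)-u(k')}{(k-k')^2}\,dk'.
\]
The second equation (\ref{radial}), divided by $r$, transforms into the gap
equation
\begin{equation}\label{gap}
k\cos\theta(k)-m\sin\theta(k)
=\frac{\sigma}{2\pi}\int\frac{\sin(\theta(k)-\theta(k'))}{(k-k')^2}\,dk'.
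\end{equation}
The first transforms into
$k(\sin\theta)'+m(\cos\theta)'=\frac{\sigma}{2\pi}
[(\sin\theta)'L\sin\theta+(\cos\theta)'L\cos\theta]$,
which is Eq.~(\ref{gap}) multiplied by $\theta'$. Thus Eq.~(\ref{gap}) implies
both equations (\ref{radial}).

\section{Explicit solution}

For real $\nu$ we define
\begin{equation}\label{W}
f(\nu)=m^2+\frac{2\sigma}{\pi}(\pi\nu\coth\pi\nu-1),\qquad
W(\nu)=\frac1{v(\nu)}=\exp\int\frac{\ln f(\nu')\,d\nu'}{2\cosh\pi(\nu-\nu')}.
\end{equation}
On $L^2(\R)$ we introduce the operator $A$ and the vector $\eta$,
\begin{equation}\label{A}
A(\nu,\nu')=\frac{\sqrt{v(\nu)v(\nu')}}{2\cosh\frac{\pi}{2}(\nu+\nu')},\qquad
\eta(\nu)=\sqrt{v(\nu)}\;\frac{e^{\pi\nu/2}}{\cosh\pi\nu}.
\end{equation}
We denote by $P$ the reflection $\nu\to-\nu$ and by $(u,w)=\int uw\,d\nu$ the
bilinear product. The following statements hold for all $m\ge0$ and $\sigma>0$.

\medskip\noindent
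(i) \emph{The operator $A$ is compact and has simple eigenvalues $1/\mu_n$,
where $\mu_n=(-1)^{n+1}M_n$ and $m<M_1<M_2<\dots$. Let $\psi_n$ be its real
normalized eigenfunctions and put $b_n=\sigma M_n^2(\eta,\psi_n)^2$. Then
$b_n>0$, and the series (\ref{xseries}) solve Eq.~(\ref{ide}). In momentum
space,}
\begin{equation}\label{Sp}
S(p)=-\frac{i\pi}{2}\,
\big(\eta,\;P\,(1+\gamma.p\,A)\,(1-p^2A^2)^{-3/2}\,\eta\big).
\end{equation}

\noindent
(ii) \emph{The gap equation is solved by}
\begin{equation}\label{theta}
e^{i\theta(k)}=1+ik\,\big(\eta,(1-ikA)^{-1}\eta\big).
\end{equation}
\emph{The masses alone determine the angle and the coefficients:}
\begin{equation}\label{prod}
\theta(k)=2\sum_{n\ge1}(-1)^{n+1}\arctan\frac{k}{M_n},\qquad
b_n=2\sigma\mu_n\prod_{l\ne n}\frac{\mu_l+\mu_n}{\mu_l-\mu_n},
\end{equation}
\emph{with terms taken in their natural order. For $k>0$ one has
$0<\theta<\pi/2$ and}
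\begin{equation}\label{bound}
|k\cot\theta(k)-m|\le\frac{\sigma}{2k}.
\end{equation}

\noindent
(iii) \emph{No other $C^2$ solution of Eq.~(\ref{gap}) satisfies $\theta(0)=0$
and $|\theta|\le\pi/2$. Neither oddness nor a limit at infinity is assumed.}

\medskip\noindent
(iv) \emph{The $M_n$ are the eigenvalues of the static heavy--light 't~Hooft
Hamiltonian. For large $n$, with a constant $c$ depending on $m$ and $\sigma$,}
\begin{equation}\label{asym}
M_n^2=\pi\sigma n+\Big(\frac{m^2}{2}-\frac{\sigma}{\pi}\Big)\ln n+c+O(n^{-1/2}),
\qquad
\frac{\sigma^2}{b_n}=M_n+(-1)^nm+O(n^{-1/2}).
\end{equation}

These formulas contain no unknown function. For instance, at zero momentum they
give the sum rules
\begin{equation}\label{sum}
\theta'(0)=2\sum_n\frac{(-1)^{n+1}}{M_n}=\frac1\sigma\sum_n\frac{b_n}{M_n^2}
=\int\frac{v\,d\nu}{\cosh\pi\nu},\qquad
iF_0(0)=\frac{\pi}{2}\int\frac{v\,d\nu}{\cosh^2\pi\nu}.
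\end{equation}
More generally, put $M_0=\min W$ and $t=-p^2/(M_0^2-p^2)$. We shall see that
$M_0\|A\|\le1$. Since $1-p^2A^2=(1-p^2/M_0^2)[1-t(1-M_0^2A^2)]$, the binomial
expansion of Eq.~(\ref{Sp}) in $t$ converges geometrically at every spacelike
momentum. Its coefficients are finite sums of explicit multiple integrals.

\section{Spectral functions}

We begin with the properties of $W$. In the strip $|\im\nu|<1/2$ it is
analytic, even and free of zeros. There $\ln|W|$ is the Poisson integral of the
values $\frac12\ln f$ on the two edges, so that
\begin{equation}\label{WW}
W(\nu+i/2)\,W(\nu-i/2)=f(\nu).
\end{equation}
For $m>0$, $\ln f$ is analytic near the real axis, and $W$ continues across the
edges. For $m=0$ the same is true, because $W/(\nu^2+1/4)$ is given by
Eq.~(\ref{W}) with $f$ replaced by the positive function
$f/[\nu^2(\nu^2+1)]$. Equation (\ref{WW}) then continues $W$ analytically to
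$|\im\nu|<3/2$.

By the Poisson formula and Eq.~(\ref{WW}), $|W|$ is of order $|\nu|^{1/2}$ at
infinity in $|\im\nu|\le1$. On the real axis $W>m$. On the segment between
$\pm i/2$ it is positive, so $W(\pm i/2)=m$. We use the notations
$G^\pm(\nu)=G(\nu\pm i)$, $s=1/\cosh\pi\nu$ and $\tau=\tanh\pi\nu$. Equation
(\ref{WW}) gives
\begin{equation}\label{key}
W^+-W^-=v(\nu)\,[f(\nu+i/2)-f(\nu-i/2)]=2i\sigma\,v\,\tau .
\end{equation}

Let $C$ be the convolution with $1/(2\cosh\frac{\pi\nu}{2})$, whose Fourier
multiplier is $1/\cosh u$. Then $A=P\rho$ with $\rho=\sqrt v\,C\sqrt v$. The
operator $\rho$ is positive, injective and commutes with $P$. It is compact,
since $v$ and the multiplier both vanish at infinity, and
$\|\rho\|\le\max v=1/M_0$, with $M_0>m$. In particular $|A|=\rho$ and
$\sgn A=P$.

The operator $J=sP+\tau$ is self-adjoint and satisfies
\begin{equation}\label{J}
J^2=1,\qquad J\eta=\eta,\qquad JA+AJ=\eta\,(\eta,\cdot\,).
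\end{equation}
The first two relations follow from $s^2+\tau^2=1$ and $se^{-a}+\tau e^a=e^a$,
where $a=\pi\nu/2$. With primes referring to $\nu'$, the third is the identity
\[
\frac{s+s'}{2\cosh(a-a')}+\frac{\tau+\tau'}{2\cosh(a+a')}
=ss'\,[\cosh(a+a')+\sinh(a+a')].
\]
Define $\chi_z=(1-zA)^{-1}\eta$ and $\Delta(z)=1+z(\eta,\chi_z)$. Equations
(\ref{J}) give $(1+zA)J\chi_z=\Delta(z)\eta$. Using $J^2=1$, we obtain
\begin{equation}\label{unit}
J\chi_z=\Delta(z)\,\chi_{-z},\qquad \Delta(z)\,\Delta(-z)=1 .
\end{equation}

A real eigenfunction $\psi$ of $A$ with eigenvalue $1/\mu$ has parity
$\sgn\mu$. Hence, by Eqs.~(\ref{J}),
$(\eta,\psi)^2=2(\psi,s\psi)/|\mu|>0$. No eigenfunction is orthogonal to
$\eta$, so the eigenvalues are simple, and
\begin{equation}\label{Delta}
\Delta(z)=1+\frac1\sigma\sum_nb_n\Big(\frac1{\mu_n-z}-\frac1{\mu_n}\Big),
\qquad b_n>0,\qquad \sum_n\frac{b_n}{\mu_n^2}<\infty .
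\end{equation}
The poles of $\Delta$ are the $\mu_n$. By Eq.~(\ref{unit}), its zeros are the
$-\mu_n$. On the real axis $\Delta$ increases between poles, and $\Delta(0)=1$.
Poles and zeros therefore alternate on the positive axis, starting with a pole.
This proves that $\mu_n=(-1)^{n+1}M_n$ with $m<M_1<M_2<\dots$.

In the upper half-plane $0<\im\ln\Delta<\pi$. The boundary value is $\pi$ on
the intervals $M_{2j-1}<|z|<M_{2j}$ and zero elsewhere. The Poisson formula
gives
\[
\ln\Delta(z)=\sum_{j\ge1}\int_{M_{2j-1}}^{M_{2j}}\frac{2z\,d\lambda}{\lambda^2-z^2},
\qquad\text{that is,}\qquad
\Delta(z)=\prod_{n\ge1}\frac{\mu_n+z}{\mu_n-z}.
\]
Thus $\Delta(ik)=e^{i\theta(k)}$ with $\theta$ real analytic and odd, and
$0<\theta<\pi$ for $k>0$. Taking the phase and the residues of the product
yields Eqs.~(\ref{prod}). The imaginary part of Eq.~(\ref{Delta}) is
\begin{equation}\label{sin}
\frac{\sin\theta(k)}{k}=\|\chi_{ik}\|^2=\frac1\sigma\sum_n\frac{b_n}{M_n^2+k^2}.
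\end{equation}
It implies $\sum_{M_n\le k}b_n\le2\sigma k$, and so
$\sum_nb_nM_n^{-3/2}<\infty$.

\section{Resolution of the gap equation}

For real $\mu\neq0$ one has $L(\mu-ik)^{-1}=\pi\sgn\mu\,(\mu-ik)^{-2}$. At
$z=ik$, the partial sums of Eq.~(\ref{Delta}) converge locally in $C^2$ and are
bounded by $1+|k|^{1/2}\sigma^{-1}\sum b_nM_n^{-3/2}$. We may therefore apply
$L$ term by term:
\begin{equation}\label{Gamma}
Le^{i\theta}=\pi\Gamma(ik),\qquad
\Gamma(z)=\frac1\sigma\sum_n\frac{(-1)^{n+1}b_n}{(\mu_n-z)^2}=(\chi_z,P\chi_z).
\end{equation}
The right-hand side of Eq.~(\ref{gap}) is
$\frac{\sigma}{2}\im[\Delta(-ik)\Gamma(ik)]$. From Eq.~(\ref{unit}),
\begin{equation}\label{T}
\Delta(-z)\Gamma(z)-\Delta(z)\Gamma(-z)=\big(\chi_z,(PJ-JP)\chi_{-z}\big)=2T(z),
\qquad T(z)\equiv(P\chi_z,\tau\chi_{-z}).
\end{equation}
The gap equation is thus equivalent to the identity, for $z=ik$,
\begin{equation}\label{goal}
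\sigma T(z)=(z+m)\,\Delta(-z)+(z-m)\,\Delta(z).
\end{equation}
We prove it by residues.

Put $Q_z=\chi_z/\sqrt v$. The definition of $\chi_z$ reads
\begin{equation}\label{Q}
Q_z(\nu)=\frac{e^{\pi\nu/2}}{\cosh\pi\nu}
+z\int\frac{v(\nu')\,Q_z(\nu')}{2\cosh\frac{\pi}{2}(\nu+\nu')}\,d\nu'.
\end{equation}
The operator $A$ is also compact on $L^2(\cosh\nu\,d\nu)$. Indeed, its
restriction to a finite square is Hilbert--Schmidt, and the remainder has a
small norm because $v\to0$ and the kernel decreases faster than the weight
grows. By the Fredholm alternative, $\chi_z$ belongs to that space.

The integral in Eq.~(\ref{Q}) is therefore analytic for $|\im\nu|<1$ and
decreases exponentially in closed substrips. Moving its contour to
$\im\nu'=\mp1/4$ extends both properties to $|\im\nu|<5/4$. In the sum of the
values at $\nu+i$ and $\nu-i$, these two contours enclose the pole
$\nu'=-\nu$, while the inhomogeneous terms cancel. Hence
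\begin{equation}\label{diff}
Q_z(\nu+i)+Q_z(\nu-i)=2z\,v(\nu)\,Q_z(-\nu).
\end{equation}
The only poles of $Q_z$ in $|\im\nu|\le1$ are at $\pm i/2$. With
$\omega=e^{i\pi/4}$, we have
\[
\frac1{2\cosh(a\pm i\pi/4)}
=\omega^{\mp1}\,\frac{e^{a}\pm ie^{-a}}{2\cosh2a}.
\]
Inserting this in Eq.~(\ref{Q}) gives
\begin{equation}\label{laurent}
Q_z(\pm i/2+x)=\omega^{\mp1}\Big[\frac1{\pi x}+d_\pm(z)+O(x)\Big],\qquad
d_\pm(z)=\tfrac12\big[\Delta(z)\pm iz(P\eta,\chi_z)\big].
\end{equation}
Only the sum $d_++d_-=\Delta$ will enter the result.

Let $Q=Q_z$, $X(\nu)=Q(-\nu)$ and $Y=Q_{-z}$. By Eq.~(\ref{key}),
$2i\sigma T=\int(W^+-W^-)XY\,d\nu$. Near the poles,
\[
(XY)(\pm i/2+x)=-\frac1{\pi^2x^2}+\frac{d_\mp(z)-d_\pm(-z)}{\pi x}+O(1).
\]
We move the contour of the $W^+$ term to $\im\nu=-1$ and that of the $W^-$ term
to $\im\nu=1$. The double poles contribute a multiple of
$W'(i/2)+W'(-i/2)$, which is zero. Since $W(\pm i/2)=m$,
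\begin{equation}\label{step1}
2i\sigma T=\int W\,(X^-Y^--X^+Y^+)\,d\nu-2im\,[\Delta(z)-\Delta(-z)].
\end{equation}
Equation (\ref{diff}) gives $W(X^++X^-)=2zQ$ and $W(Y^++Y^-)=-2zY(-\nu)$. We
insert these relations in
\[
2(X^-Y^--X^+Y^+)=(X^-+X^+)(Y^--Y^+)+(X^--X^+)(Y^-+Y^+)
\]
and change $\nu$ into $-\nu$ in the second term. The integral in
Eq.~(\ref{step1}) becomes
\[
z\int(QY^--Q^+Y)\,d\nu+z\int(YQ^--Y^+Q)\,d\nu .
\]
Each of these is an integral around the strip $0<\im\nu<1$, which contains the
single pole $\nu=i/2$. By Eq.~(\ref{laurent}), they equal
$2i[d_+(z)+d_-(-z)]$ and $2i[d_+(-z)+d_-(z)]$. Therefore
\[
2i\sigma T=2iz\,[\Delta(z)+\Delta(-z)]-2im\,[\Delta(z)-\Delta(-z)],
\]
which is Eq.~(\ref{goal}). The gap equation is satisfied.

The Schwarz inequality and Eq.~(\ref{sin}) give $|T(ik)|\le\sin\theta/k$. With
Eq.~(\ref{goal}), this is the bound (\ref{bound}). In particular
$\cos\theta=O(1/k)$ and $1-\sin\theta=O(1/k^2)$ as $k\to+\infty$.

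We can now return to $x$-space. Define $\Ft_0+\Ft_1$ by Eq.~(\ref{ft}). By the
estimates just obtained, it differs from $\pv(1/y)$ by a square integrable
function, and $\Ft_1-1/y$ is bounded. Thus $r\Ft_1\to1$. The Fourier transform
of $y(\Ft_0+\Ft_1)$ is $\pi\Delta'(ik)$. Its termwise inverse converges in
$L^1$ and gives the series (\ref{xseries}), which are smooth and exponentially
decreasing for $r>0$. The transform of $|y|(\Ft_0+\Ft_1)$ is then
$\pi\Gamma(ik)$, in agreement with Eq.~(\ref{Gamma}). All the conditions of
Sec.~2 are met, so Eqs.~(\ref{radial}) hold. Equation (\ref{Sp}) is
Eq.~(\ref{series}) written with the spectral theorem. This proves (i).

To complete (ii), we show that $\theta<\pi/2$. Consider any $C^2$ solution of
Eq.~(\ref{gap}) with $\theta(0)=0$ and $|\theta|\le\pi/2$. At a point where
$|\theta(k)|=\pi/2$, the equation would read
\begin{equation}\label{touch}
-m=\frac{\sigma}{2\pi}\int\frac{\cos\theta(k')}{(k-k')^2}\,dk'>0 ,
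\end{equation}
which is impossible. For such a solution the inequality is therefore strict.

For our solution, $\theta<\pi/2$ when $0<k\le m$, by Eq.~(\ref{prod}). The same
holds when $k>\sigma/(2m)$, by Eq.~(\ref{bound}). This covers all $k>0$ if
$m^2\ge\sigma/2$. Next, $v$ is monotone and continuous in $m\ge0$ and vanishes
at infinity, so by Dini's theorem it is continuous in $m$ in the uniform norm.
Hence $\theta$ is jointly continuous in $m$ and $k$. The set of $m>0$ for which
$|\theta|<\pi/2$ everywhere is open, since only a bounded interval of $k$ needs
to be controlled. It is closed by Eq.~(\ref{touch}). It thus contains every
$m>0$, and a last use of Eq.~(\ref{touch}) gives the case $m=0$.

\section{Uniqueness}

The argument adapts a method used for maps into a hemisphere \cite{insz}, with
the nonlocal ground state representation of \cite{fs}. Let $\theta_1$ and
$\theta_2$ be two solutions as in (iii). Put $n_j=e^{i\theta_j}$,
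$c_j=\cos\theta_j$ and $g=\sigma/(2\pi)$. We have just seen that $c_j>0$.
Equation (\ref{gap}) states that
\[
(gL+E_j)\,n_j=m+ik
\]
for a real continuous function $E_j$. The real part is $(gL+E_j)c_j=m$.
Eliminating $E_j$, we find for every compactly supported $C^2$ function $u$
\begin{equation}\label{gs}
B_j[u]\equiv\int\bar u\,(gL+E_j)u\,dk
=m\int\frac{|u|^2}{c_j}\,dk
+\frac g2\iint\frac{c_j(k)c_j(k')}{(k-k')^2}
\Big|\frac{u(k)}{c_j(k)}-\frac{u(k')}{c_j(k')}\Big|^2dk\,dk'.
\end{equation}
Both forms are nonnegative.

Let $w=n_1-n_2$. Since $\re(\bar wn_1)=-\re(\bar wn_2)=|w|^2/2$, the difference
of the two equations gives $2g\re(\bar wLw)+(E_1+E_2)|w|^2=0$. For a real
smooth cutoff $\zeta$, it follows that
\begin{equation}\label{cut}
B_1[\zeta w]+B_2[\zeta w]
=g\iint\frac{(\zeta(k)-\zeta(k'))^2}{(k-k')^2}\,\re\big(\bar w(k)w(k')\big)\,dk\,dk'
\le8g\int\zeta L\zeta\,dk .
\end{equation}
Choose $\zeta(k)=N^{-1}\sum_{j=N+1}^{2N}\zeta_0(2^{-j}k)$, where $\zeta_0$ is
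smooth, compactly supported and equal to $1$ near the origin. The form
$\int\zeta L\zeta$ is scale invariant, and in Fourier space its cross terms are
seen to be $O(2^{-|j-j'|})$. The right-hand side of Eq.~(\ref{cut}) is thus
$O(1/N)$, while $\zeta\to1$ pointwise. By Eq.~(\ref{gs}) and Fatou's lemma,
$w/c_1$ is constant. Since $w(0)=0$, $w$ vanishes identically. This proves
(iii).

\section{Threshold masses}

A straight phase factor propagates a static source, so a relation of the $M_n$
to heavy--light mesons is to be expected \cite{kn}. It is also visible in
published numbers. For $m=0$, in units of $\sqrt{\sigma/\pi}$, the first
thresholds of \cite{s2} are $1.161$, $3.043$, $4.301$, and the first
heavy--light levels of \cite{gssw} are $1.161$, $3.043$, $4.300$. We now prove
the equality.

The static Hamiltonian \cite{bu} is defined on $L^2(0,\infty)$ by the closure,
from smooth functions of compact support in $(0,\infty)$, of the form
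\[
\mathcal H[\Psi]=\int_0^\infty\Big(\frac t2+\frac{m^2}{2t}\Big)|\Psi|^2dt
+\frac{\sigma}{2\pi}\int_0^\infty\!\!\int_0^\infty
\frac{|\Psi(t)-\Psi(t')|^2}{(t-t')^2}\,dt\,dt'.
\]
Let $\Phi(\nu)=(2\pi)^{-1/2}\int e^{-i\nu u}\Psi(e^u)\,du$. Using
$\int_0^\infty\sin^2\!\nu x\,dx/\sinh^2\!x=\frac12(\pi\nu\coth\pi\nu-1)$, we get
\[
2\mathcal H=\int\big(|\Phi(\nu+i)|^2+f(\nu)|\Phi(\nu)|^2\big)\,d\nu,\qquad
\|\Psi\|^2=\int|\Phi(\nu+i/2)|^2d\nu .
\]
Suppose first that $m>0$. By truncation and smoothing in $u$, the form domain
consists of all $\Phi$ in the Hardy space $H^2$ of the strip $0<\im\nu<1$ with
$\int f|\Phi|^2<\infty$. Let $G$ be the outer function of that strip with
$|G|^2=f$ on the lower edge and $|G|=1$ on the upper edge. The Poisson formula
gives $|G(\nu+i/2)|^2=W(\nu)$.

Multiplication by $G$ maps the form domain onto $H^2$. Indeed, $1/G$ is
bounded, and the product of an outer function with an $H^2$ function is in
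$H^2$ if its boundary values are square integrable (Smirnov's theorem
\cite{duren}). For $Z(\nu)=(G\Phi)(\nu+i/2)$ we obtain
\[
\mathcal H=\|C^{-1/2}Z\|^2,\qquad \|\Psi\|^2=\int v\,|Z|^2d\nu .
\]
The inverse eigenvalues of $\mathcal H$ are therefore the eigenvalues of
$C^{1/2}vC^{1/2}$. These coincide with the eigenvalues $1/M_n$ of $\rho$. As
$m$ decreases to zero, the min--max values of $\mathcal H$ decrease to their
values at $m=0$, and $\rho$ converges in norm. The equality thus extends to
$m=0$.

We turn to the algebraic system and to the behavior at large $n$. Let
$\Sigma_\pm(z)=\sum b_n/(M_n+z)^2$, where the sum runs over odd $n$ for
$\Sigma_+$ and over even $n$ for $\Sigma_-$. Then
\[
\sigma\Delta'(z)=\Sigma_+(-z)+\Sigma_-(z),\qquad
\sigma\Gamma(z)=\Sigma_+(-z)-\Sigma_-(z),\qquad
\Delta'(-z)=\Delta'(z)/\Delta(z)^2 .
\]
Equations (\ref{T}) and (\ref{goal}), continued in $z$, become the Riccati
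equation
\begin{equation}\label{ric}
\sigma\Delta'=z+m+\Sigma_-(z)+\big(z-m+\Sigma_+(z)\big)\Delta^2 ,
\end{equation}
a form of Eq.~(5.10) of \cite{s2}. At the poles and zeros of $\Delta$ it gives
$\sigma^2/b_n=M_n+(-1)^nm+\Sigma_\pm(M_n)$, with the upper sign for odd $n$. It
also shows that $z+m-\Sigma_+(-z)$ vanishes to second order at the $M_n$ with
$n$ even, and $z-m-\Sigma_-(-z)$ at those with $n$ odd. Hence
\begin{equation}\label{alg}
\sum_{l-n\ \rm odd}\frac{b_l}{(M_l-M_n)^2}=M_n+(-1)^nm,\qquad
\sum_{l-n\ \rm odd}\frac{b_l}{(M_l-M_n)^3}=\frac12 .
\end{equation}

For $z>0$, Eq.~(\ref{sin}) gives $0<\Sigma_\pm\le\sigma/z$,
$|\Sigma_\pm'|\le2\sigma/z^2$ and
\[
\Sigma_++\Sigma_-=\frac{4\sigma z}{\pi}\int_0^\infty
\frac{k\sin\theta(k)}{(k^2+z^2)^2}\,dk=\frac{2\sigma}{\pi z}+O(z^{-3}\ln z).
\]
Write $\Delta=\tan\phi$ with $\phi$ continuous and $\phi(0)=\pi/4$, so that
$\phi(M_n)=n\pi/2$. Equation (\ref{ric}) becomes
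\[
\sigma\phi'=\alpha+\beta\cos2\phi,\qquad
\alpha=z+\tfrac12(\Sigma_++\Sigma_-),\qquad
\beta=m+\tfrac12(\Sigma_--\Sigma_+).
\]
Differentiation then gives, for large $z$,
\[
\Big(\sigma\phi-\frac{\sigma\beta}{2\alpha}\sin2\phi
+\frac{\sigma m^2}{8z^2}\sin4\phi\Big)'
=z+\Big(\frac{\sigma}{\pi}-\frac{m^2}{2}\Big)\frac1z+O(z^{-2}).
\]
Integrating up to $z=M_n$ yields Eqs.~(\ref{asym}) and completes the proof of
(iv). The leading terms of Eqs.~(\ref{asym}), with approximate corrections,
were given in \cite{s2}.

By Eqs.~(\ref{asym}), the series $\sum b_n/\mu_n$ converges. The real part of
Eq.~(\ref{Delta}) at $z=ik$ tends to zero as $k\to\infty$, so by Abel's theorem
the sum is $\sigma$. The condition $\Delta(-\mu_n)=0$ therefore reads
$\sum_lb_l/(\mu_l+\mu_n)=0$. This relation and Eqs.~(\ref{alg}) are the
algebraic system (3.11)--(3.13) of \cite{s2}, which is thereby solved.

\section{Quark condensate}

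The condensate provides an independent check. Let
$\eta_\pm=\frac12(1\pm P)\eta$ and
\[
R(z)=\big((1-z\rho)^{-1}\eta_+,\;\tau\,(1-z\rho)^{-1}\eta_-\big).
\]
Separating the parities gives $T(z)=R(z)-R(-z)$. The function $R$ is analytic
in the closed left half-plane. It vanishes at infinity there, because $\rho$ is
injective. Cauchy's theorem gives $\int\im R(ik)\,dk/k=\pi R(0)$. From
Eqs.~(\ref{goal}) and (\ref{key}),
\begin{equation}\label{cond}
\int\Big(\cos\theta-\frac mk\sin\theta\Big)dk
=\frac{\pi\sigma}{2}\int v\,\tau^2s\,d\nu
=\frac{\pi}{4i}\int(W^+-W^-)\,\tau s\,d\nu=-iW'(i/2).
\end{equation}
In the last step the contours are moved as in Eq.~(\ref{step1}). The shifted
integrals cancel, and the result comes from the double poles
$\tau s=\mp i/(\pi x)^2+O(1)$ at $\nu=\pm i/2+x$.

For $m=0$, the term of order $\nu^2$ in Eq.~(\ref{WW}) is
$-W'(i/2)^2=2\pi\sigma/3$. Since the integral (\ref{cond}) is positive,
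\begin{equation}
\langle\overline\psi\psi\rangle=-N_c\int\frac{dk}{2\pi}\cos\theta(k)
=-N_c\sqrt{\frac{\sigma}{6\pi}} .
\end{equation}
This is the value that Zhitnitsky obtained from the light-cone meson spectrum
\cite{zh}, and that numerical solutions of the gap equation reproduce
\cite{li}. Here it follows analytically from the gap equation.

\section{Conclusion}

The Green's function is given by Eq.~(\ref{Sp}) for every quark mass, the
massless case included. The infinite sequence of branch points of power $-3/2$,
the positivity of the $b_n$ and the alternation of signs in $F_0$ are now
proved. They follow from the positivity of $\rho$ and from the rank-one
identity (\ref{J}).

The same construction solves the Bars--Green equation and establishes that its
regular solution with $\cos\theta\ge0$ exists and is unique. The equal-time
vacuum is determined, through Eq.~(\ref{prod}), by the heavy--light spectrum
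alone.

The individual masses are eigenvalues of the explicit kernel (\ref{A}); we have
no elementary expression for them. Solutions in which $\cos\theta$ changes sign
lie outside the uniqueness statement.

\end{document}
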